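\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\bo}{{\boldsymbol{\omega}}}
\newcommand{\zv}{{\boldsymbol{0}}}
\newcommand{\dual}{\varphi_{\rm d}}
\newcommand{\w}[2]{\langle #1\rangle^{#2}}
\newcommand{\wn}[1]{\|#1\|_{L_{p,-\alpha}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A Short Proof of the Strang--Fix Bounds\\ for Non-Decaying Signals}
\author{Claude}
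\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Unser proved that a signal with $L$ derivatives in a polynomially
weighted $L_p$ space lies within $O(h^L)$ of its projection onto a
shift-invariant space of step $h$, provided that the generating kernel has a
finite weighted hybrid norm and meets the Strang--Fix conditions of order $L$.
We give a short proof of this theorem for all $1\le p\le\infty$, under a
slightly weaker assumption on the kernel. The smoothing operator on which the
earlier proof is built is not needed. We compare the projection with a scheme
whose prefilter occupies a single cell, and we bound the error of that scheme by
one Taylor expansion whose center is averaged over a cell. The outcome is a
pointwise inequality between periodic functions. Its $L_p$ norm over a period
gives the projection bound, and its value at the origin is the extra ingredient
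that gives the interpolation bound.

\medskip
\noindent\emph{Keywords:} approximation order, Strang--Fix conditions,
shift-invariant spaces, weighted Sobolev spaces, hybrid-norm spaces,
quasi-interpolation
\end{abstract}

\section{Introduction}

A standard way of discretizing a signal $f:\R\to\mathbb{C}$ is to replace it by
a series $\sum_{\bk\in\Z}c[\bk]\varphi(\cdot/h-\bk)$, where $\varphi$ is a fixed
kernel and $h$ is the sampling step. Strang and Fix~\cite{SF} explained when this
can be done with an $L_2$ error of order $h^L$: the Fourier transform of the
kernel should vanish to order $L$ at the nonzero points of $2\pi\Z$. Their theory
was carried over to $L_p$ and to kernels of unbounded support by Jia and
Lei~\cite{JL,Lei}, and then to signals of polynomial growth by Nguyen and
Unser~\cite{NU}.

The main theorem of~\cite{NU} concerns the \emph{projection} scheme
$P_{\varphi,h}$, in which the signal is prefiltered with the dual kernel. It
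states that
\begin{equation}\label{eq:proj}
\wn{f-P_{\varphi,h}f}\le C\,h^L\,\wn{f^{(L)}},
\end{equation}
where $\alpha\ge0$ is the order of growth allowed to the signal. A companion
theorem concerns the \emph{interpolation} scheme $I_{\varphi,h}$, which uses the
samples $f(h\bk)$. With $D^r=(1-\Delta)^{r/2}$ and $r>d/p$, it states that
\begin{equation}\label{eq:int}
\wn{f-I_{\varphi,h}f}\le C\,h^L\,\wn{(D^rf)^{(L)}}.
\end{equation}

In this paper, we derive both bounds from one elementary inequality. The obstacle
to a direct proof is that the kernel may be unbounded and obeys no pointwise
decay estimate. If $f$ is expanded about the point at which the error is
measured, one meets the \emph{product} of a periodization of $\varphi$ and a
periodization of $f^{(L)}$, which need not be in $L_p$. The remedy in~\cite{NU},
inherited from~\cite{JL,Lei}, is to pass through a smoothed signal $J_hf$. This
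calls for a Jackson estimate for $J_h$, a B-spline formula for finite
differences, and a sampling inequality for $J_hf$. The error of $J_hf$ is then
analyzed separately for each scheme.

We make two changes. First, a bounded projector does as well as any other scheme
with values in its range, up to a constant. We may therefore trade the dual
kernel for a bounded prefilter supported on one cell. Second, we expand $f$ about
an independent point $\bz$ and average over $\bz$. The two averages, over $\bz$
and over the cell of the prefilter, turn the product into a \emph{sum}
(Proposition~\ref{prop:key}). The operator $J_h$ and its lemmas disappear. We
also no longer need to know that the projector reproduces polynomials, or that
the dual kernel has decay of order $L+\alpha$. Apart from textbook real analysis,
we quote only the weighted Wiener lemma and, for~\eqref{eq:int}, the size of the
Bessel kernel. Both are used in~\cite{NU} as well.

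Each of these devices has a history. Local quasi-interpolants go back
to~\cite{SF,dBF}, and Jia~\cite{Jia} studied quasi-projections in which both the
kernel and the prefilter have compact support. Averaging Taylor's formula over
its center is Sobolev's idea, familiar from the proof of the Bramble--Hilbert
lemma by Dupont and Scott~\cite{DS}. Measuring the error in $\ell_p$ along cosets
of $\Z$ is already part of the smoothing method, which is also the method
of~\cite{LJC} and of the recent paper~\cite{SA}. Closest to our Taylor step is a
lemma of Kolomoitsev and Skopina~\cite{KS}, who integrate the center over a cell
in weighted spaces. Their lemma relies on a pointwise decay of the prefilter of
order greater than $L+d+p\alpha$, and they apply it to band-limited kernels.
Their unweighted results in~\cite{KS2} allow kernels that are not band-limited,
but require $L+d+1$ derivatives of $\hat\varphi$ near the lattice. Our
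contribution is to combine the classical devices so that no decay or boundedness
is needed beyond what~\cite{NU} assumes.

Section~\ref{sec:prelim} sets up the notation and two basic lemmas.
Sections~\ref{sec:proj} and~\ref{sec:int} establish~\eqref{eq:proj}
and~\eqref{eq:int}. The lemmas are proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $1\le p\le\infty$ with conjugate exponent $p'$, a real $\alpha\ge0$, and
an integer $L\ge1$. We put $\T:=[0,1)^d$ and $\w{\bx}{}:=(1+\|\bx\|^2)^{1/2}$.
The space of polynomials of total degree less than $L$ is $\Pi$. The restriction
of $g$ to $\Z$ is $g[\cdot]$, and $g^{(L)}:=\sum_{|\bl|=L}|\partial^{\bl}g|$.
Fourier transforms are
$\hat g(\bo)=\int g(\bx)\mathrm{e}^{-\mathrm{j}\bo\cdot\bx}\dd\bx$ and
$\hat c(\bo)=\sum_\bk c[\bk]\mathrm{e}^{-\mathrm{j}\bo\cdot\bk}$, and the scalar
product is $\langle f,g\rangle=\int f\bar g$. The indices $\bk,\bm$ run over
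$\Z$. Functions are represented by finite-valued Borel functions. Constants $C$
may depend on $d,p,L,\alpha,\varphi$ and, for interpolation, on $r$. They never
depend on the signal or on $h$.

\subsection{Weighted Normed Spaces}
The spaces $L_{p,s}$ and $\ell_{p,s}$ carry the norms $\|\w{\cdot}{s}g\|_{L_p}$
and $\|\w{\cdot}{s}c\|_{\ell_p}$. A function is in $H^L_{p,-\alpha}$ if its
distributional derivatives of order at most $L$ are in $L_{p,-\alpha}$. The
hybrid-norm space $W_{p,s}\subset L_{1,s}$ is defined by
\[
\|\eta\|_{W_{p,s}}:=\|\eta^\circ_s\|_{L_p(\T)}<\infty,
\qquad\text{where}\quad
\eta^\circ_s(\bx):=\sum_\bm\w{\bx-\bm}{s}\,|\eta(\bx-\bm)|.
\]

We work on the unit grid and move the step into the weight. For $0<h\le1$ and a
signal $f$, put
\[
F:=f(h\,\cdot),\qquad w:=\w{h\,\cdot}{-\alpha},\qquad
\|g\|_w:=\|wg\|_{L_p},\qquad \|c\|_w:=\|w[\cdot]\,c\|_{\ell_p}.
\]
A change of variable gives
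\begin{equation}\label{eq:scale}
\|g(h\,\cdot)\|_w=h^{-d/p}\wn{g},\qquad
\|F^{(L)}\|_w=h^{L-d/p}\wn{f^{(L)}}.
\end{equation}
Peetre's inequality gives, uniformly in $h$,
\begin{equation}\label{eq:peetre}
w(\bx)\le2^{\alpha/2}\w{\bx-\by}{\alpha}\,w(\by).
\end{equation}
Finally, we denote the weighted norm of $g$ along the coset $\bx+\Z$ by
\[
\cN g(\bx):=\big\|\big(w(\bx+\bk)\,g(\bx+\bk)\big)_\bk\big\|_{\ell_p}.
\]
The function $\cN g$ is $\Z$-periodic, and
\begin{equation}\label{eq:fold}
\|\cN g\|_{L_p(\bv+\T)}=\|g\|_w\quad\text{for every }\bv\in\R,
\qquad \cN g(\zv)=\|g[\cdot]\|_w.
\end{equation}

\subsection{Shift-Invariant Spaces}
The shift-invariant space generated by $\varphi$ is the range of the synthesis
operator $S$ below, and $A_\eta$ is sampling with the prefilter $\eta$:
\[
Sc:=\sum_\bk c[\bk]\,\varphi(\cdot-\bk),\qquad
A_\eta g[\bk]:=\int_{\R}g(\by+\bk)\,\eta(\by)\dd\by.
\]
The following forms of Young's inequality are well known~\cite{JM,NU0}. We
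include their proof for completeness.

\begin{lem}\label{lem:young}
We have
\[
\|Sc\|_w\le C\|\varphi\|_{W_{p,\alpha}}\|c\|_w,\quad
\|A_\eta g\|_w\le C\|\eta\|_{W_{p',\alpha}}\|g\|_w,\quad
\|b*c\|_w\le C\|b\|_{\ell_{1,\alpha}}\|c\|_w.
\]
\end{lem}

Applied to absolute values, these bounds justify the exchanges of sums and
integrals made when the operators are composed. We also use the weighted
\emph{Wiener lemma} (see~\cite{Gro}): if $s\ge0$, $a\in\ell_{1,s}$, and $\hat a$
has no zeros, then $1/\hat a=\hat b$ for some $b\in\ell_{1,s}$.

\subsection{Strang--Fix Conditions}
From now on, $\varphi\in W_{p,L+\alpha}$ satisfies the Strang--Fix conditions of
order $L$:
\[
\hat\varphi(\zv)\ne0,\qquad
\partial^\bl\hat\varphi(2\pi\bk)=0\quad\text{for }|\bl|<L,\ \bk\ne\zv.
\]
Call a point $\bx$ \emph{regular} if $\varphi^\circ_{L+\alpha}(\bx)<\infty$ and
\begin{equation}\label{eq:regular}
\sum_\bk(\bx-\bk)^\bl\varphi(\bx-\bk)=\int_{\R}\by^\bl\varphi(\by)\dd\by
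\quad\text{for }|\bl|<L.
\end{equation}
Integer shifts of regular points are regular. The Strang--Fix conditions enter
only through the next lemma, a version of the classical reproduction of
polynomials.

\begin{lem}\label{lem:Q}
Almost every point is regular. There is a bounded function $\psi$, vanishing
outside $\T$ and depending only on $\varphi$ and $L$, such that $Q:=SA_\psi$
satisfies $Q\tau(\bx)=\tau(\bx)$ for all $\tau\in\Pi$ and all regular $\bx$.
\end{lem}

\section{Projection Error Bound}\label{sec:proj}

Suppose that the integer shifts of $\varphi$ form a Riesz basis of their closed
span in $L_2$. Equivalently, $\sum_\bk|\hat\varphi(\cdot+2\pi\bk)|^2$ is
essentially bounded above and away from zero. The dual kernel and the projector
are
\[
\widehat{\dual}:=\frac{\hat\varphi}{\sum_\bk|\hat\varphi(\cdot+2\pi\bk)|^2},
\qquad
P_{\varphi,h}f:=h^{-d}\sum_\bk\Big\langle f,\dual\Big(\frac{\cdot}{h}-\bk\Big)
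\Big\rangle\,\varphi\Big(\frac{\cdot}{h}-\bk\Big).
\]
With $P:=P_{\varphi,1}$, we have $(P_{\varphi,h}f)(h\,\cdot)=PF$. We first recall
why $P$ is a bounded projector~\cite{NU0,NU}.

\begin{prop}\label{prop:P}
If, in addition, $\varphi\in W_{p',\alpha}$, then $\|Pg\|_w\le C\|g\|_w$, and
$PSc=Sc$ whenever $\|c\|_w<\infty$.
\end{prop}

\begin{proof}
The autocorrelation $a:=A_{\bar\varphi}\varphi$ satisfies
\[
\|a\|_{\ell_{1,\alpha}}\le C\int_\T(\varphi^\circ_\alpha)^2
\le C\|\varphi\|_{W_{p,\alpha}}\|\varphi\|_{W_{p',\alpha}}.
\]
The continuous function $\hat a$ equals $\sum_\bk|\hat\varphi(\cdot+2\pi\bk)|^2$
almost everywhere, so it is positive everywhere. By Wiener's lemma,
$1/\hat a=\hat b$ with $b\in\ell_{1,\alpha}$. Since $\dual=Sb$ and
$\overline{b[\bk]}=b[-\bk]$, we have $Pg=S(b*A_{\bar\varphi}g)$, and
Lemma~\ref{lem:young} gives the bound. Moreover, $A_{\bar\varphi}Sc=a*c$, so
$PSc=S(b*a*c)=Sc$.
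\end{proof}

Our main result contains~\cite[Theorem~2]{NU}, where the kernel is taken in the
space $W_{\max(p,p'),L+\alpha}\subset W_{p,L+\alpha}\cap W_{p',\alpha}$.

\begin{thm}\label{thm:proj}
Let $1\le p\le\infty$, $L\ge1$, and $\alpha\ge0$. Let
$\varphi\in W_{p,L+\alpha}\cap W_{p',\alpha}$ satisfy the Strang--Fix conditions
of order $L$, and let its integer shifts form a Riesz basis of their closed span
in $L_2$. Then~\eqref{eq:proj} holds for all $f\in H^L_{p,-\alpha}$ and all
$0<h\le1$.
\end{thm}

The whole error analysis is contained in the next proposition. It involves only
the operator $Q$ of Lemma~\ref{lem:Q}, and uses neither the Riesz condition nor
the assumption $\varphi\in W_{p',\alpha}$.

\begin{prop}\label{prop:key}
For $f\in H^L_{p,-\alpha}$, put
\[
G:=\cN F^{(L)},\qquad
M(\by):=\int_\T\int_0^1t^{L-1}\,G\big(\by+t(\bz-\by)\big)\dd t\dd\bz.
\]
Then
\begin{equation}\label{eq:key}
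\cN(F-QF)(\bx)\le C\Big(M(\bx)+\varphi^\circ_{L+\alpha}(\bx)\,\|F^{(L)}\|_w\Big)
\end{equation}
for almost every $\bx\in\T$, and for every regular $\bx\in\T$ if $f$ is of class
$C^L$. Consequently,
\begin{equation}\label{eq:Q}
\|F-QF\|_w\le C\|F^{(L)}\|_w.
\end{equation}
\end{prop}

\begin{proof}
For $\by\in\bm+\T$, the substitution $\bu=\bz-\by$ gives
$M(\by)\le\int_{[-1,1]^d-\bm}\int_0^1G(\by+t\bu)\dd t\dd\bu$. This is an integral
of translates of $G$, so Minkowski's inequality and~\eqref{eq:fold} yield
\begin{equation}\label{eq:M}
\int_{\bm+\T}M\le\|M\|_{L_p(\bm+\T)}\le2^d\,\|F^{(L)}\|_w
\quad\text{for every }\bm.
\end{equation}

Let $\tau_\bz\in\Pi$ be the Taylor polynomial of $F$ about $\bz$, and put
$R_\bk(\by,\bz):=(F-\tau_{\bz+\bk})(\by+\bk)$. Since $Q$ reproduces
$\tau_{\bz+\bk}$, we have, for regular $\bx\in\T$ and for any $\bz$,
\begin{equation}\label{eq:identity}
(F-QF)(\bx+\bk)=R_\bk(\bx,\bz)
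-\sum_\bm\varphi(\bx-\bm)\int_{\bm+\T}\psi(\by-\bm)\,R_\bk(\by,\bz)\dd\by.
\end{equation}
Taylor's formula with integral remainder gives
\[
|R_\bk(\by,\bz)|\le L\,\|\by-\bz\|^L\int_0^1t^{L-1}
F^{(L)}\big(\bk+\by+t(\bz-\by)\big)\dd t
\]
for all $(\by,\bz)$ if $f\in C^L$, and for almost all $(\by,\bz)$ in
general.\footnote{For a fixed increment $\bz-\by$, both sides of Taylor's
identity, as functions of $\by$, depend continuously in $L_{1,\rm loc}$ on the
functions $\partial^\bl F\in L_{1,\rm loc}$, $|\bl|\le L$. The identity thus
passes from smooth functions to $F$, and Fubini's theorem applies. This argument
is local and involves neither $p$ nor the weight.}
Let $\bx,\bz\in\T$ and $\by\in\bm+\T$. The length of the segment $[\by,\bz]$ and
the distance from $\bx$ to any of its points are at most
$\|\bx-\bm\|+2\sqrt d$. Hence, by~\eqref{eq:peetre} and Minkowski's inequality,
\begin{equation}\label{eq:R}
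\int_\T\big\|\big(w(\bx+\bk)R_\bk(\by,\bz)\big)_\bk\big\|_{\ell_p}\dd\bz
\le C\,\w{\bx-\bm}{L+\alpha}\,M(\by).
\end{equation}
This holds for $\by$ outside a null set that does not depend on $\bx$ and is
empty if $f\in C^L$.

Now multiply~\eqref{eq:identity} by $w(\bx+\bk)$, take the $\ell_p$ norm in
$\bk$, and integrate over $\bz\in\T$. The left-hand side does not depend on
$\bz$. Using~\eqref{eq:R}, with $\by=\bx$ and $\bm=\zv$ for the first term, we
obtain
\[
\cN(F-QF)(\bx)\le CM(\bx)+C\|\psi\|_{L_\infty}
\sum_\bm\w{\bx-\bm}{L+\alpha}|\varphi(\bx-\bm)|\int_{\bm+\T}M.
\]
By~\eqref{eq:M}, this implies~\eqref{eq:key}. Taking the $L_p(\T)$ norm
of~\eqref{eq:key} and using~\eqref{eq:fold} and~\eqref{eq:M}
gives~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $e:=F-QF$. Since $\|A_\psi F\|_w<\infty$ by Lemma~\ref{lem:young},
Proposition~\ref{prop:P} gives $PQF=QF$. Therefore, by~\eqref{eq:Q},
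\[
\|F-PF\|_w=\|e-Pe\|_w\le C\|e\|_w\le C\|F^{(L)}\|_w.
\]
In view of~\eqref{eq:scale}, this is~\eqref{eq:proj}.
\end{proof}

\section{Interpolation Error Bound}\label{sec:int}

Suppose now that $a:=\varphi[\cdot]$ belongs to $\ell_{1,L+\alpha}$ and that
$\hat a$ has no zeros. Wiener's lemma provides $b\in\ell_{1,L+\alpha}$ with
$\hat b=1/\hat a$. The interpolant and the interpolation operator are
\[
\varphi_{\rm int}:=Sb,\qquad
I_{\varphi,h}f:=\sum_\bk f(h\bk)\,\varphi_{\rm int}\Big(\frac{\cdot}{h}-\bk\Big).
\]
With $I:=I_{\varphi,1}$, we have $(I_{\varphi,h}f)(h\,\cdot)=IF$ and
$Ig=S(b*g[\cdot])$. Since $(Sc)[\cdot]=a*c$, we again have $ISc=Sc$ whenever
$\|c\|_w<\infty$.

\begin{thm}\label{thm:int}
Let $1\le p\le\infty$, $L\ge1$, $\alpha\ge0$, and $r>d/p$. Let
$\varphi\in W_{p,L+\alpha}$ satisfy the Strang--Fix conditions of order $L$.
Assume that $a=\varphi[\cdot]\in\ell_{1,L+\alpha}$, that $\hat a$ has no zeros,
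and that~\eqref{eq:regular} holds at $\bx=\zv$. Then~\eqref{eq:int} holds for all
continuous $f$ with $D^rf\in H^L_{p,-\alpha}$ and all $0<h\le1$.
\end{thm}

This is~\cite[Theorem~4]{NU}, with two assumptions of its proof made explicit.
\begin{itemize}
\item[(i)] In~\cite{NU}, $\hat a$ is said to be nonzero almost everywhere, but
Wiener's lemma is applied to it, which requires that there be no zeros at all.
For the quadratic B-spline on $[0,3]$, for instance, $1/\hat a$ is not integrable
over a period.
\item[(ii)] The proof in~\cite{NU} uses that $I\tau=\tau$ for all $\tau\in\Pi$.
This implies~\eqref{eq:regular} at $\zv$. Indeed, let $\rho(\by)=(-\by)^\bl$ and
$\tau=\sum_\bk\varphi(\bk)\rho(\cdot-\bk)$. By~\eqref{eq:conv} below,
$I\tau=S(\rho[\cdot])=\rho*\varphi$ almost everywhere. The polynomials $\tau$ and
$\rho*\varphi$ then coincide, and we evaluate them at $\zv$. Some such link
between $\varphi$ and its samples is indispensable: doubling the value of the hat
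function at the origin preserves all the other hypotheses, but halves
$I_{\varphi,h}f$ almost everywhere. The link is automatic for continuous kernels
of compact support.
\end{itemize}

The only new ingredient is a Sobolev embedding.

\begin{lem}\label{lem:sob}
Let $r>d/p$ and $g\in L_{p,-\alpha}$. Then $u:=D^{-r}g$ is continuous, and
$\cN\big(u(h\,\cdot)\big)(\bx)\le Ch^{-d/p}\wn{g}$ for all $\bx\in\R$ and all
$0<h\le1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Apply Lemma~\ref{lem:sob} to $g=\partial^\bl D^rf$ for $|\bl|\le L$. Together
with~\eqref{eq:fold}, it shows that $f\in C^L\cap H^L_{p,-\alpha}$ and that
\[
\sup G\le C\,h^{L-d/p}\,\wn{(D^rf)^{(L)}}.
\]
Let $e:=F-QF$. Since $IQF=QF$, we have $F-IF=e-S(b*e[\cdot])$. The origin is
regular, so Lemma~\ref{lem:young}, \eqref{eq:Q}, and~\eqref{eq:key} at $\bx=\zv$
give
\begin{equation}\label{eq:I}
\|F-IF\|_w\le\|e\|_w+C\,\cN e(\zv)\le C\big(\|F^{(L)}\|_w+M(\zv)\big).
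\end{equation}
Both $\|F^{(L)}\|_w$ and $M(\zv)$ are at most $\sup G$. In view
of~\eqref{eq:scale}, this proves~\eqref{eq:int}.
\end{proof}

When $L>d/p$, the extra derivatives are unnecessary, as is familiar for finite
elements. Indeed, H\"older's inequality gives
$\int_\T G(t\bz)\dd\bz\le t^{-d/p}\|F^{(L)}\|_w$, so that
$M(\zv)\le(L-d/p)^{-1}\|F^{(L)}\|_w$. Then~\eqref{eq:I} yields
$\wn{f-I_{\varphi,h}f}\le Ch^L\wn{f^{(L)}}$ for all
$f\in C^L\cap H^L_{p,-\alpha}$.

\section{Proofs of Auxiliary Results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:young}}
Write $Sc(\bx+\bk)=\sum_\bm\varphi(\bx-\bm)c[\bk+\bm]$. Minkowski's inequality in
$\ell_p$ and~\eqref{eq:peetre} give
$\cN(Sc)(\bx)\le C\varphi^\circ_\alpha(\bx)\|c\|_w$, and the first bound follows
from~\eqref{eq:fold}. The same two inequalities give
$\|b*c\|_w\le C\sum_\bm\w{\bm}{\alpha}|b[\bm]|\,\|c\|_w$ and
\[
\|A_\eta g\|_w\le C\int_{\R}\w{\by}{\alpha}|\eta(\by)|\,\cN g(\by)\dd\by
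=C\int_\T\eta^\circ_\alpha\,\cN g\le C\|\eta\|_{W_{p',\alpha}}\|g\|_w,
\]
where the last step is H\"older's inequality.\qed

\subsection{Proof of Lemma~\ref{lem:Q}}
The left-hand side of~\eqref{eq:regular} is the periodization of the integrable
function $\by^\bl\varphi(\by)$. Its Fourier coefficients are
$\mathrm{j}^{|\bl|}\partial^\bl\hat\varphi(2\pi\bk)$, which vanish for
$\bk\ne\zv$. It thus equals its mean almost everywhere. Since
$\varphi^\circ_{L+\alpha}\in L_p(\T)$, almost every point is regular.

At a regular $\bx$, linearity allows us to replace the monomial $\by^\bl$
in~\eqref{eq:regular} by the polynomial $\by\mapsto\rho(\bx-\by)$, for any
$\rho\in\Pi$. This gives
\begin{equation}\label{eq:conv}
\sum_\bk\rho(\bk)\,\varphi(\bx-\bk)=(\rho*\varphi)(\bx).
\end{equation}
The map $\rho\mapsto\rho*\varphi$ is a bijection of $\Pi$, because $\rho*\varphi$
is $\hat\varphi(\zv)\rho$ plus terms of lower degree. Hence
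$\rho*\varphi\mapsto\rho(\zv)$ is a well-defined linear functional on $\Pi$.
Representing it in the scalar product of $L_2(\T)$, we find a function $\psi$,
polynomial on $\T$ and zero elsewhere, such that
$\int(\rho*\varphi)\,\psi=\rho(\zv)$ for all $\rho\in\Pi$. Applied to
$\rho(\cdot+\bk)$, this reads $A_\psi(\rho*\varphi)[\bk]=\rho(\bk)$.
By~\eqref{eq:conv}, $Q(\rho*\varphi)(\bx)=(\rho*\varphi)(\bx)$, and every
$\tau\in\Pi$ has the form $\rho*\varphi$.\qed

\subsection{Proof of Lemma~\ref{lem:sob}}
We have $u=B_r*g$, where $B_r$ is the Bessel kernel.
By~\cite[Proposition~6.1.5]{Gra}, $B_r$ is positive and is
$O(\mathrm{e}^{-\|\bx\|/2})$ for $\|\bx\|\ge2$. For $\|\bx\|\le2$, it is
$O(\|\bx\|^{r-d})$, $O(1+\log(2/\|\bx\|))$, or $O(1)$ according as $r<d$, $r=d$,
or $r>d$. Since $r>d/p$, it follows that $B_r\in L_{p',s}$ for every $s$. The
convolution $u$ is continuous because translation is continuous in at least one
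of the spaces $L_{p',\alpha}$ and $L_{p,-\alpha}$. By Peetre's and H\"older's
inequalities,
\[
\w{\by}{-\alpha}|u(\by)|\le C\,\|B_r\|_{L_{p',\alpha+d+1}}\,
\big\|\w{\by-\cdot}{-d-1}\w{\cdot}{-\alpha}g\big\|_{L_p}.
\]
This settles the case $p=\infty$. For $p<\infty$, sum the $p$th powers over the
grid $\by\in h(\bx+\Z)$. A unit cube contains at most $(2/h)^d$ points of this
grid, so $\sum_\by\w{\by-\bv}{-(d+1)p}\le Ch^{-d}$ uniformly in $\bv$ and $\bx$.
The sum is therefore at most $Ch^{-d}\wn{g}^p$.\qed

\end{document}
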